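\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\mm}{\mathfrak{m}}

\title[A Siegel--Shidlovskii theorem for $q$-difference equations]{A Siegel--Shidlovskii theorem for $q$-difference equations. In bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be any element of a number field $K\subset\CC$ with $0<|q|<1$. Consider functions which are holomorphic at the origin, linearly independent over $\CC(x)$, and solve a linear $q$-difference system over $K(x)$. We prove that their values at $\alpha\in K^\times$ are linearly independent over $K$ unless $\alpha$ lies in one of finitely many classes modulo $q^{\ZZ}$, and we bound the number of these classes explicitly. More generally, outside finitely many classes, every algebraic relation of bounded degree at an algebraic point of bounded degree comes from a relation between the functions, provided their Taylor coefficients lie in $K$. No condition is imposed on the height of $q$ or on the shape of the system. Exceptional classes do occur, even away from the singularities.
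\end{abstract}

\maketitle

When are the values of independent functions independent numbers? For $E$-functions satisfying a linear differential system, the answer is the theorem of Siegel and Shidlovskii \cite{shidlovskii}. In the form given to it by Beukers \cite{beukers}, it says that at a non-zero algebraic point which is not singular, each homogeneous relation between the values is the specialization of a relation between the functions. The same statement for Mahler's equations is due to Philippon \cite{philippon} and Adamczewski--Faverjon \cite{AF}. There has been no such theorem for the third classical type of functional equation, the \emph{$q$-difference system}
\begin{equation}\label{eq_system}
	Y(qx)=A(x)Y(x),\qquad Y=(f_1,\dots,f_m)^{\mathsf T},\quad A\in \mathrm{GL}_m(K(x)).
\end{equation}
Here $K\subset\CC$ is a number field and $q\in K$ satisfies $0<|q|<1$. The solutions include all convergent basic hypergeometric series with parameters in $K$, for instance
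\[
	\sum_{n=0}^\infty q^{n(n-1)/2}x^n,\qquad (x;q)_\infty=\prod_{n=0}^\infty(1-q^nx),\qquad \sum_{n=0}^\infty\frac{q^nx}{1-q^nx}.
\]

The arithmetic study of these functions is a century old. Tschakaloff \cite{tschakaloff} proved that the first series is irrational at non-zero rational points if $q=b/a$ with integers satisfying
\[
	\frac{\log|b|}{\log|a|}<\frac{3-\sqrt5}{2}.
\]
For integral $1/q$, the second function was treated by Lototsky \cite{lototsky} and the third by Borwein \cite{borwein}. Linear independence theorems for particular families were found by Osgood \cite{osgood}, B\'ezivin \cite{bezivin}, Bundschuh--V\"a\"an\"anen \cite{BVa} and many others, and certain values are known not to be quadratic \cite{KRVZ}. Such theorems need equations of a special shape and a base whose height is not much larger than $\log|1/q|$. Beyond this range one has weaker conclusions. Schneider's method shows that among sufficiently many values at least one is irrational, see Bundschuh--Waldschmidt \cite{BW}, and there are lower bounds for the dimension of the space spanned by $q$-zeta values \cite{KRZ}. The work closest to ours is that of Amou, Matala-aho and V\"a\"an\"anen \cite{AMV}, who carried Shidlovskii's lemma over to $q$-difference equations and deduced dimension estimates; see also Bertrand \cite{bertrand}. To our knowledge, the linear independence of all $m$ values has not been established for a general system, even at a single point.

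The literal analogue of the Siegel--Shidlovskii theorem is in fact false. For $q=\frac12$, the functions
\[
	(3x;q)_\infty\quad\text{and}\quad(3x^2;q)_\infty
\]
are algebraically independent and their system has no singularity on $q^{\ZZ}$, but they agree at $x=1$. The system carries a relation at $\alpha$ along the whole class $\alpha q^{\ZZ}$. So the most one can ask for in general is that only finitely many classes are exceptional.

We prove this for linear relations. If $f_1,\dots,f_m$ are holomorphic at $0$ and linearly independent over $\CC(x)$, then the number of non-singular classes in $K^\times/q^{\ZZ}$ on which their values are linearly dependent over $K$ is at most
\[
	32\,m^6\,\delta\left(\frac{[K:\QQ]\,h(q)}{\log|1/q|}\right)^2,
\]
where $\delta$ is the degree of $A$ and $h$ is the Weil height (Theorem~\ref{thm_linear}). We then deduce the analogue of Beukers' theorem, outside finitely many classes, for relations of bounded degree over all number fields of bounded degree at once (Theorem~\ref{thm_lift}). To give an example, fix a rational number $t>1$ and an integer $s\geq1$. Then
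\[
	1,\quad\sum_{n=0}^\infty\frac{1}{t^{Nn+j}-1},\quad\dots,\quad\sum_{n=0}^\infty\frac{1}{(t^{Nn+j}-1)^s}
\]
are linearly independent over $\QQ$ for all $j\in\{1,\dots,N-1\}$, apart from a number of exceptions which is bounded independently of $N$.

The proof uses one linear form in $f_1,\dots,f_m$ for $N$ exceptional classes simultaneously, as in Schneider's method. As in the work of Galochkin \cite{galochkin} and Bombieri \cite{bombieri} on $G$-functions, we need points very close to the origin. The functional equation supplies them: we make the form vanish at
\[
	\alpha_iq^{rn+j}\qquad(1\leq i\leq N,\ 0\leq j<n)
\]
and measure its coefficients in the variable $x/q^{rn}$. The analytic gain is of order $Nrn^2$, while the logarithmic height is only of order $(N+r^2)n^2$. Taking first $r$ and then $N$ large gives a contradiction.

The classical theorems quoted above are stronger than ours in two respects. They apply at a prescribed point, whereas we count the exceptional classes without locating them. Moreover, those for $E$-functions and Mahler functions need no bound on the degree. Our exceptional set depends on this bound, so we obtain no transcendence statement.

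\section{Arithmetic results}

We keep $K$, $q$ and the system \eqref{eq_system}. Write
\[
	A=B/b,\qquad B\in\mathrm{M}_m(K[x]),\quad b\in K[x],
\]
and let $\delta\geq1$ bound the degrees of $b$ and of the entries of $B$. Up to and including Theorem~\ref{thm_linear}, we assume that $f_1,\dots,f_m$ are holomorphic at $0$ and linearly independent over $\CC(x)$. By \eqref{eq_system} they extend meromorphically to $\CC$.

A \emph{class} is a set $\alpha q^{\ZZ}$ with $\alpha\in\Qbar^\times$. We call it \emph{ordinary} if it contains no zero of $b\det B$, and \emph{singular} otherwise. There are at most $(m+1)\delta$ singular classes. On an ordinary class $Y$ is holomorphic, and the space
\[
	V(\alpha):=K(\alpha)f_1(\alpha)+\dots+K(\alpha)f_m(\alpha)\subset\CC
\]
depends only on the class. We call an ordinary class \emph{deficient} if
\[
	\dim_KV(\alpha)<m.
\]
For $\alpha\in K$ this means that the values are linearly dependent over $K$.

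For a non-zero tuple $z$ of algebraic numbers, $h(z)$ denotes the absolute logarithmic Weil height of the corresponding projective point. For a single number $\gamma$ we put $h(\gamma):=h(1,\gamma)$. With $\kappa:=[K:\QQ]$, Liouville's inequality reads
\begin{equation}\label{eq_liouville}
	\log|\gamma|\geq-\kappa\,h(\gamma)\qquad(\gamma\in K^\times).
\end{equation}
In particular,
\[
	\Lambda:=\frac{\kappa\,h(q)}{\log|1/q|}\geq1.
\]
Suppose that each entry of $z$ is a polynomial with integer coefficients in tuples $w_1,\dots,w_p$, of degree at most $d_\nu$ in $w_\nu$. Suppose also that the \emph{length} of each of these polynomials, that is, the sum of the absolute values of its coefficients, is at most $\ell$, where $\ell\geq1$. The triangle inequality at each place then gives
\begin{equation}\label{eq_height}
	h(z)\leq h(1,z)\leq\log\ell+\sum_{\nu=1}^pd_\nu\,h(1,w_\nu).
\end{equation}

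\begin{lem}[Siegel's lemma]\label{lem_siegel}
Let $U>M\geq0$ and $H\geq0$. Any system of at most $M$ linear forms over $K$ in $U$ variables, each of height at most $H$, has a common zero $z\in K^U\setminus\{0\}$ with
\[
	h(z)\leq\frac{M}{U-M}(H+\log U)+c_K,
\]
where $c_K$ depends only on $K$.
\end{lem}
\begin{proof}
This is the theorem of Bombieri and Vaaler \cite{BV}, combined with Hadamard's inequality for a maximal linearly independent subset of the forms.
\end{proof}

For a non-zero row vector $P\in K[v]^m$, let $h(P)$ be the height of the tuple of all its coefficients. We call $P$ \emph{normalized} if one coefficient equals $1$ and all have absolute value at most $1$.

Now fix representatives $\alpha_1,\dots,\alpha_N$ of $N\geq1$ distinct deficient classes, and an integer $r\geq1$. Let $n$ run through the positive multiples of $2m$, and put
\begin{equation}\label{eq_parameters}
	R:=rn,\qquad L:=\Bigl(1-\frac1{2m}\Bigr)Nn.
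\end{equation}
The constants in the terms $O(n)$ below may depend on everything except $n$.

\begin{lem}\label{lem_aux}
There is a normalized $P\in K[v]^m$ of degree less than $L$ such that
\[
	F(x):=P(q^{-R}x)\,Y(x)
\]
vanishes at the points $\alpha_iq^{R+j}$ for $1\leq i\leq N$ and $0\leq j<n$, and
\[
	h(P)\leq2(m-1)\Bigl(N+\frac{\delta(r+1)^2}{2}\Bigr)h(q)\,n^2+O(n).
\]
\end{lem}
\begin{proof}
Let $\alpha$ be one of the $\alpha_i$. Its class is ordinary, so by \eqref{eq_system} the condition $F(\alpha q^{R+j})=0$ is equivalent to
\begin{equation}\label{eq_condition}
	P(\alpha q^j)\,B(\alpha q^{R+j-1})\cdots B(\alpha q)B(\alpha)\,Y(\alpha)=0.
\end{equation}
The left-hand side lies in $V(\alpha)$ and is $K$-linear in $P$. Fix a $K$-basis of $V(\alpha)$, independently of $n$. In coordinates, \eqref{eq_condition} becomes a system of at most $m-1$ linear equations over $K$ for the coefficients of $P$.

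Let $w$ be the tuple formed by the coefficients of $B$, the coordinates of $f_1(\alpha),\dots,f_m(\alpha)$, and the entries of the matrix of multiplication by $\alpha$ on $V(\alpha)$. It does not depend on $n$. Expanding \eqref{eq_condition}, we see that every coefficient of our equations is a polynomial in $q$ and $w$ with integer coefficients. There are $O(n)$ matrix factors, and the powers of $\alpha$ which occur have exponent $O(n)$. Hence this polynomial has length $e^{O(n)}$ and degree $O(n)$ in $w$. Its degree in $q$ is at most
\[
	jL+\delta\sum_{u=0}^{R+j-1}u\leq\Bigl(N+\frac{\delta(r+1)^2}{2}\Bigr)n^2.
\]
By \eqref{eq_height}, every non-trivial equation has height at most
\[
	H=\Bigl(N+\frac{\delta(r+1)^2}{2}\Bigr)h(q)\,n^2+O(n).
\]
Altogether we have at most $M=(m-1)Nn$ equations in $U=mL=(m-\frac12)Nn$ unknowns, and $M/(U-M)=2(m-1)$. We apply Lemma~\ref{lem_siegel} and divide the solution by an entry of maximal absolute value.
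\end{proof}

\section{Behaviour near the origin}

Fix $\varepsilon\in(0,1]$ such that $Y$ is holomorphic on a neighbourhood of the disc $|x|\leq\varepsilon$. For a holomorphic function or vector $g$, let $\|g\|_\rho$ be the largest absolute value taken by a coordinate of $g$ on $|x|\leq\rho$. We will estimate $\|F\|_\rho$ from both sides for $\rho=|q|^R$.

\begin{lem}\label{lem_upper}
For $\rho=|q|^R$ and $n\to\infty$, the function $F$ of Lemma~\ref{lem_aux} satisfies
\[
	\log\|F\|_\rho\leq-\frac{Nr}{2m}\log|1/q|\cdot n^2+O(n).
\]
\end{lem}
\begin{proof}
Put $a:=\max(1,|\alpha_1|,\dots,|\alpha_N|)$. The $Nn$ points $\alpha_iq^{R+j}$ are distinct and have absolute value at most $a\rho$, which is at most $\varepsilon/2$ for large $n$. The maximum principle for $F(x)/\prod_{i,j}(x-\alpha_iq^{R+j})$ yields
\[
	\|F\|_\rho\leq\Bigl(\frac{4a\rho}{\varepsilon}\Bigr)^{Nn}\|F\|_\varepsilon.
\]
As $P$ is normalized, $\|F\|_\varepsilon\leq mL\rho^{-L}\|Y\|_\varepsilon$. Thus $\|F\|_\rho\leq\rho^{Nn-L}e^{O(n)}$, and \eqref{eq_parameters} gives the claim.
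\end{proof}

The lower bound does not involve the points $\alpha_i$. In the rest of this section, all constants depend only on $K$, $q$, $B$, $b$, $Y$ and $\varepsilon$. For a function $u$, write $\sigma u(x):=u(qx)$. On row vectors $Q\in\CC(x)^m$ define
\[
	(\varphi Q)(x):=Q(qx)B(x).
\]
This map is bijective and satisfies $\varphi(uQ)=\sigma(u)\varphi(Q)$ for $u\in\CC(x)$. It induces maps with the same properties on the exterior powers $\bigwedge^\mu\CC(x)^m$ for $1\leq\mu\leq m$, which we also denote by $\varphi$. Coordinates on these spaces refer to the standard bases. We call a non-zero element $\omega$ an \emph{eigenvector} if $\varphi\omega\in\CC(x)\,\omega$.

The next lemma is the mechanism behind Shidlovskii's lemma and its $q$-analogues \cite{shidlovskii,AMV,bertrand}. We include the short proof.

\begin{lem}\label{lem_lines}
There is a constant $C_0$ such that every eigenvector is a $\CC(x)$-multiple of an element whose coordinates are coprime polynomials of degree at most $C_0$.
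\end{lem}
\begin{proof}
Fix $\mu$. Let $e_1,\dots,e_p$ be a maximal family of eigenvectors which are linearly independent over $\CC(x)$, say $\varphi e_i=a_ie_i$ with $a_i\neq0$. Replacing $e_i$ by $ue_i$ multiplies $a_i$ by $\sigma(u)/u$. We may therefore assume that $a_i=a_j$ whenever $a_i/a_j$ has the form $\sigma(u)/u$ with $u\in\CC(x)^\times$.

Any eigenvector can be written as $\omega=\sum u_ie_i$. If $\varphi\omega=a\omega$, then $\sigma(u_i)a_i=au_i$ for all $i$. If $u_i$ and $u_j$ are non-zero, then $u=u_j/u_i$ satisfies $\sigma(u)/u=a_i/a_j$. Hence $a_i=a_j$ and $\sigma u=u$, so $u$ is constant. Thus $\omega$ is proportional to a $\CC$-linear combination of $e_1,\dots,e_p$. After multiplication by a common denominator of the $e_i$, all such combinations have polynomial coordinates of bounded degree. Removing a common factor does not increase the degree.
\end{proof}

Let $\iota$ denote contraction with the column vector $Y$. It is $\CC(x)$-linear, and
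\begin{equation}\label{eq_contraction}
	\iota(Q_0\wedge\dots\wedge Q_{\mu-1})=\sum_{k=0}^{\mu-1}(-1)^k(Q_kY)\,Q_0\wedge\dots\wedge\widehat{Q_k}\wedge\dots\wedge Q_{\mu-1}.
\end{equation}
If $\omega$ has coordinates $\omega_I$, then $\iota\omega$ has coordinates $\sum_{i\notin J}\pm\,\omega_{J\cup\{i\}}f_i$, where $|J|=\mu-1$. Since the $f_i$ are linearly independent over $\CC(x)$, the map $\iota$ is injective. For a holomorphic function $g$, put
\[
	\mm_\rho(g):=\frac1{2\pi}\int_0^{2\pi}\log|g(\rho e^{i\theta})|\,d\theta.
\]

\begin{lem}\label{lem_contract}
There is a constant $C_1$ with the following property. If $\omega$ is an eigenvector with polynomial coordinates and $0<\rho\leq\varepsilon/2$, then each non-zero coordinate $\omega_I$ satisfies
\[
	\mm_\rho(\omega_I)\leq\log\|\iota\omega\|_\rho+C_1\log(1/\rho).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem_lines}, we have $\omega=\Delta\eta$, where the coordinates of $\eta$ are coprime polynomials of degree at most $C_0$ and $\|\eta\|_1=1$. Coprimality forces $\Delta\in\CC[x]$.

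The elements with polynomial coordinates of degree at most $C_0$ form a finite-dimensional complex vector space. On it, $\|\iota(\cdot)\|_{\varepsilon/4}$ and $\|\iota(\cdot)\|_\varepsilon$ are norms, because $\iota$ is injective. Hence there are constants $c,C>0$, independent of $\omega$, such that some coordinate $g$ of $\iota\eta$ satisfies
\[
	\|g\|_\varepsilon\leq C\quad\text{and}\quad|g(x_0)|\geq c\ \text{ for some }|x_0|\leq\varepsilon/4.
\]
The function $\log|g/C|$ is subharmonic and non-positive. The Poisson kernel of the disc $|x|\leq\varepsilon/2$ at $x_0$ is at least $\frac13$. Therefore
\[
	\log(c/C)\leq\tfrac13\bigl(\mm_{\varepsilon/2}(g)-\log C\bigr).
\]
So $\mm_{\varepsilon/2}(g)$ is bounded below by a constant, while $\mm_\varepsilon(g)\leq\log C$. By Jensen's formula, $\mm_\rho(g)$ is a convex function of $\log\rho$. Its slope for $\rho<\varepsilon/2$ is consequently bounded above by a constant, which gives
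\[
	\mm_\rho(g)\geq-O(\log(1/\rho))\qquad(0<\rho\leq\varepsilon/2).
\]
Finally, $\Delta g$ is a coordinate of $\iota\omega$ and $\|\eta\|_\rho\leq1$, so that
\[
	\mm_\rho(\omega_I)\leq\mm_\rho(\Delta)=\mm_\rho(\Delta g)-\mm_\rho(g)\leq\log\|\iota\omega\|_\rho+O(\log(1/\rho)).\qedhere
\]
\end{proof}

The essential feature of the following bound is that $L$ and $R$ enter through their sum and not their product.

\begin{lem}\label{lem_lower}
There is a constant $C_2$ with the following property. Let $L,R\geq1$ be any integers with $\rho:=|q|^R\leq\varepsilon/2$, and let $P\in K[v]^m$ be normalized of degree less than $L$. Then $F(x)=P(q^{-R}x)Y(x)$ satisfies
\[
	\log\|F\|_\rho\geq-m\kappa\,h(P)-C_2(L+R).
\]
\end{lem}
\begin{proof}
Put $Q_0(x):=P(q^{-R}x)$, $Q_k:=\varphi^kQ_0$ and $F_k:=Q_kY$. By \eqref{eq_system},
\[
	F_{k+1}(x)=Q_k(qx)B(x)Y(x)=b(x)F_k(qx).
\]
Since $|q|<1$ and $\|Q_0\|_\rho\leq L$, it follows that
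\[
	\|F_k\|_\rho=O(\|F\|_\rho),\qquad\|Q_k\|_\rho=O(L)\qquad(0\leq k<m).
\]
Let $\mu\in\{1,\dots,m\}$ be maximal such that $Q_0,\dots,Q_{\mu-1}$ are linearly independent over $\CC(x)$. Their span contains $Q_\mu$, so $\omega:=Q_0\wedge\dots\wedge Q_{\mu-1}$ is an eigenvector. It has polynomial coordinates, and \eqref{eq_contraction} shows that $\|\iota\omega\|_\rho=O(L^m\|F\|_\rho)$.

Choose a non-zero coordinate $\omega_I$ and a non-zero coefficient $\gamma\in K$ of the polynomial $\omega_I(q^Rv)$. This polynomial has degree at most $m(L+m\delta)$ and logarithmic Mahler measure $\mm_\rho(\omega_I)$. The coefficients of a polynomial of degree $d$ are at most $2^d$ times its Mahler measure. Thus Lemma~\ref{lem_contract} gives
\begin{equation}\label{eq_gamma}
	\log|\gamma|\leq\log\|F\|_\rho+O(L+R).
\end{equation}
On the other hand,
\[
	Q_k(q^Rv)=P(q^kv)\,B(q^{R+k-1}v)\cdots B(q^Rv).
\]
Hence $\gamma$ is given by a polynomial with integer coefficients, of length $O(L^m)$, which has degree at most $m$ in the coefficients of $P$, degree $O(L+R)$ in $q$, and degree $O(1)$ in the coefficients of $B$. One coefficient of $P$ equals $1$, so \eqref{eq_height} yields
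\[
	h(\gamma)\leq m\,h(P)+O(L+R).
\]
Together with \eqref{eq_liouville} and \eqref{eq_gamma}, this proves the lemma.
\end{proof}

\section{Conclusion}

Comparing the two estimates for $\|F\|_\rho$, we can now count the deficient classes.

\begin{thm}\label{thm_linear}
Let $f_1,\dots,f_m$ be holomorphic at $0$, linearly independent over $\CC(x)$, and satisfy \eqref{eq_system}. Then there are at most $32m^6\delta\Lambda^2$ deficient classes. In particular, the numbers
\[
	f_1(\alpha),\dots,f_m(\alpha)
\]
are linearly independent over $K$ for every $\alpha\in K^\times$ outside the singular classes and at most $32m^6\delta\Lambda^2$ further classes.
\end{thm}
\begin{proof}
Take $N\geq1$ distinct deficient classes and an integer $r\geq1$. Let $P$ be given by Lemma~\ref{lem_aux}. As $L+R=O(n)$, Lemmas~\ref{lem_upper} and~\ref{lem_lower} imply
\[
	\frac{Nr}{2m}\log|1/q|\cdot n^2\leq m\kappa\,h(P)+O(n).
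\]
Insert the bound for $h(P)$, divide by $n^2$ and let $n\to\infty$. This gives
\[
	Nr\leq c\Bigl(N+\frac{\delta(r+1)^2}{2}\Bigr),\qquad c:=4m^2(m-1)\Lambda.
\]
Choose $r:=\lfloor2c\rfloor+1$. Then $c<r/2$, and we obtain
\[
	N\leq\frac{\delta(r+1)^2}{2}\leq2\delta(c+1)^2.
\]
Since $\Lambda\geq1$, we have $c+1\leq4m^3\Lambda$, and the theorem follows.
\end{proof}

We turn to algebraic relations and to varying number fields. From now on $f_1,\dots,f_m$ need not be independent. Recall that series in $K[[x]]$ which are linearly independent over $K(x)$ remain so over $\CC(x)$. A single relation over a proper extension of $K$ does not make a class deficient. We will therefore multiply it by monomials of high degree, and the following standard fact ensures that the resulting relations are independent.

\begin{lem}\label{lem_regular}
Let $f_1,\dots,f_m\in K[[x]]$ satisfy \eqref{eq_system}. Put $\mathcal F:=\Qbar(x,f_1,\dots,f_m)$, and let $\Omega$ be an algebraic closure of $\Qbar(x)$. Then $\Omega\otimes_{\Qbar(x)}\mathcal F$ is an integral domain.
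\end{lem}
\begin{proof}
In characteristic zero, it suffices to show that the algebraic closure $\mathcal E$ of $\Qbar(x)$ in $\mathcal F$ is $\Qbar(x)$. As $\mathcal F$ is finitely generated, $\mathcal E$ is a finite extension of $\Qbar(x)$. By \eqref{eq_system}, $\sigma$ is an automorphism of $\mathcal F$, and hence of $\mathcal E$. So the finite set of branch points of $\mathcal E/\Qbar(x)$ is stable under multiplication by $q$, and is contained in $\{0,\infty\}$. It follows that $\mathcal E=\Qbar(x^{1/e})$ for some $e\geq1$. Since $\mathcal E\subset\Qbar((x))$, we have $e=1$.
\end{proof}

\begin{thm}\label{thm_lift}
Let $f_1,\dots,f_m\in K[[x]]$ be convergent series satisfying \eqref{eq_system}, and let $D\geq1$ be an integer. Then the following holds for all $\alpha\in\Qbar^\times$ outside finitely many classes. Let $E\subset\CC$ be a field containing $K(\alpha)$ with $[E:K]\leq D$, and let $S\in E[X_1,\dots,X_m]$ be homogeneous of degree $d\leq D$ with
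\[
	S(f_1(\alpha),\dots,f_m(\alpha))=0.
\]
Then there is $T\in E[x,X_1,\dots,X_m]$, homogeneous of degree $d$ in the $X_i$, such that
\[
	T(x,f_1(x),\dots,f_m(x))=0\quad\text{and}\quad T(\alpha,X_1,\dots,X_m)=S.
\]
\end{thm}
\begin{proof}
We may assume that $Y\neq0$, and treat each $d\in\{1,\dots,D\}$ separately. Let $\mathcal R_M$ be the $K(x)$-span of the monomials of degree $M$ in $f_1,\dots,f_m$, and let $s_M$ be its dimension. Since $1\leq s_M\leq(M+1)^m$, the sequence $s_M$ has no exponential growth along the multiples of $d$. So we can fix $M\geq d$ with
\begin{equation}\label{eq_hilbert}
	D(s_M-s_{M-d})<s_M.
\end{equation}
Choose bases $(g_i)$ of $\mathcal R_d$, $(g'_j)$ of $\mathcal R_{M-d}$ and $(y_k)$ of $\mathcal R_M$, all consisting of monomials. The map $\sigma$ preserves $\mathcal R_M$ and takes bases to bases. Hence the $y_k$ satisfy a system of the form \eqref{eq_system}, and Theorem~\ref{thm_linear} applies to them.

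Write $g_ig'_j=\sum_kc_{ijk}\,y_k$ with $c_{ijk}\in K(x)$, and consider the bilinear forms
\[
	\beta_k(x;u,w):=\sum_{i,j}c_{ijk}(x)\,u_iw_j.
\]
For vectors $u,w$ over $\Omega$ we have
\[
	\Bigl(\sum_iu_i\otimes g_i\Bigr)\Bigl(\sum_jw_j\otimes g'_j\Bigr)=\sum_k\beta_k(x;u,w)\otimes y_k.
\]
By Lemma~\ref{lem_regular}, every common zero of the $\beta_k$ over $\Omega$ has $u=0$ or $w=0$. By the Nullstellensatz, a power of each $u_iw_j$ is therefore a linear combination of the $\beta_k$ with coefficients in $K(x)[u,w]$. These finitely many identities can be specialized at all but finitely many $\alpha$. For such $\alpha$, and for complex vectors $u,w$,
\begin{equation}\label{eq_nozero}
	\beta_k(\alpha;u,w)=0\text{ for all }k\quad\Longrightarrow\quad u=0\text{ or }w=0.
\end{equation}

We discard the classes which are singular for the system of the $f_i$, and those which are singular or deficient for the system of the $y_k$. We also discard the classes of the poles of the $c_{ijk}$, of the points where \eqref{eq_nozero} fails, and of the poles of the coefficients which express the monomials of degree $d$ in the basis $(g_i)$. By Theorem~\ref{thm_linear}, these are finitely many classes. They do not depend on $E$ or $S$.

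Let $\alpha$ lie in none of them, and let $E$ and $S$ be as in the statement. Write
\[
	S(f_1,\dots,f_m)=\sum_iu_i(x)g_i,
\]
where the $u_i\in E(x)$ are regular at $\alpha$. Then $\sum_iu_i(\alpha)g_i(\alpha)=0$. Multiplication by $\sum_jw_jg'_j(\alpha)$ gives
\[
	\sum_k\beta_k(\alpha;u(\alpha),w)\,y_k(\alpha)=0\qquad\text{for all }w\in E^{s_{M-d}}.
\]
Suppose that $u(\alpha)\neq0$. By \eqref{eq_nozero}, we have then found $s_{M-d}$ independent $E$-linear relations between the $y_k(\alpha)$. Using \eqref{eq_hilbert}, we get
\[
	\dim_K\sum_kK(\alpha)\,y_k(\alpha)\leq[E:K]\,(s_M-s_{M-d})<s_M.
\]
So the class of $\alpha$ is deficient for the $y_k$, contrary to its choice. Hence $u(\alpha)=0$.

Let $G_i$ be a monomial of degree $d$ with $G_i(f_1,\dots,f_m)=g_i$, and let $p\in E[x]$ be a common denominator of the $u_i$ with $p(\alpha)=1$. Then
\[
	T:=p(x)\Bigl(S-\sum_iu_i(x)G_i\Bigr)
\]
has the required properties.
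\end{proof}

Inhomogeneous relations are covered by adding the function $1$ to the system. For algebraically independent functions, the number of exceptions grows at most polynomially with $D$.

\begin{cor}
Suppose that $(1,f_1,\dots,f_m)$ is holomorphic at $0$ and satisfies a system of the form \eqref{eq_system}, and that $f_1,\dots,f_m$ are algebraically independent over $\CC(x)$. Consider the points $\alpha\neq0$ with $[K(\alpha):K]\leq D$ at which $f_1(\alpha),\dots,f_m(\alpha)$ satisfy a non-trivial polynomial relation over $K(\alpha)$ of degree at most $D$. They lie in $O(D^{12m+2})$ classes.
\end{cor}
\begin{proof}
Put $M:=mD^2$. The $s=\binom{M+m}{m}$ monomials of degree at most $M$ satisfy the $M$-th symmetric power of the system. It has degree at most $M\delta$ and the same ordinary classes. At an ordinary point $\alpha$ as in the statement, the multiples of the relation show that the $K(\alpha)$-span of the values of these monomials has dimension at most
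\[
	s-\binom{M-D+m}{m}=s\Bigl(1-\prod_{i=1}^m\Bigl(1-\frac{D}{M+i}\Bigr)\Bigr)\leq\frac{smD}{M+1}<\frac sD.
\]
So the class is deficient, and there are at most $32s^6M\delta\Lambda^2$ such classes.
\end{proof}

Call a series $f\in K[[x]]$ \emph{$q$-holonomic} if $f,\sigma f,\sigma^2f,\dots$ span a finite-dimensional space over $K(x)$.

\begin{cor}
Let $f,g\in K[[x]]$ be convergent and $q$-holonomic, with $g\neq0$ and $f/g\notin K(x)$. For each $D$, the points $\alpha\in\Qbar^\times$ at which $f/g$ takes a finite value $\xi$ with $[K(\alpha,\xi):K]\leq D$ lie in finitely many classes.
\end{cor}
\begin{proof}
Complete $f,g$ by some of their shifts to a basis of the $K(x)$-span of all their shifts. This basis satisfies a system \eqref{eq_system} and admits no non-trivial linear relation over $\CC(x)$. So the relation $X_1-\xi X_2$ cannot be lifted, and Theorem~\ref{thm_lift} applies.
\end{proof}

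With $g=1$, this covers every convergent basic hypergeometric series over $K$ which is not a rational function. It also covers the Rogers--Ramanujan continued fraction $W(x)=G(x)/G(qx)$, where
\[
	G(x)=\sum_{n=0}^\infty\frac{q^{n^2}x^n}{(1-q)\cdots(1-q^n)}.
\]
Indeed, $G(x)=G(qx)+qxG(q^2x)$, so $W(x)=1+qx/W(qx)$. Comparing degrees at infinity shows that no rational function solves this equation.

\begin{cor}\label{cor_lambert}
Let $t=a/b$ with coprime integers $|a|>|b|\geq1$, let $s\geq1$, and put
\[
	N_0:=32(s+1)^7\Bigl(\frac{\log|a|}{\log|t|}\Bigr)^2.
\]
\begin{enumerate}
\item[(a)] For all $\alpha\in\QQ^\times\setminus t^{\ZZ}$ outside at most $N_0$ classes modulo $t^{\ZZ}$, the number $1$ and the sums $\sum_{n\geq0}(t^n-\alpha)^{-k}$, $1\leq k\leq s$, are linearly independent over $\QQ$.
\item[(b)] Let $N\geq2$. For all but at most $N_0$ integers $j\in\{1,\dots,N-1\}$, the number $1$ and the sums $\sum_{n\geq0}(t^{Nn+j}-1)^{-k}$, $1\leq k\leq s$, are linearly independent over $\QQ$.
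\end{enumerate}
\end{cor}
\begin{proof}
The functions
\[
	f_k(x):=\sum_{n=0}^\infty\Bigl(\frac{q^nx}{1-q^nx}\Bigr)^k\quad\text{satisfy}\quad f_k(qx)=f_k(x)-\Bigl(\frac{x}{1-x}\Bigr)^k.
\]
As $f_k$ has a pole of exact order $k$ at every $q^{-n}$ with $n\geq0$, the functions $1,f_1,\dots,f_s$ are linearly independent over $\CC(x)$. Their system has $m=s+1$ and $\delta=s$, and its only singular class is $q^{\ZZ}$. For (a), apply Theorem~\ref{thm_linear} with $q=1/t$. For (b), apply it with $q=t^{-N}$ at the points $t^{-j}$, which lie in distinct ordinary classes. In both cases $K=\QQ$ and $\Lambda=\log|a|/\log|t|$.
\end{proof}

Andr\'e-Jeannin \cite{AJ} proved that the sum of the reciprocal Fibonacci numbers is irrational. If we vary the initial values, we can treat all powers and every binary recurrence with a dominant root.

\begin{cor}
Fix $s\geq1$ and a binary linear recurrence over $\QQ$ whose characteristic roots satisfy $|\theta|>|\theta'|>0$ and $|\theta|>1$. Up to shifts of the index and constant factors, it has only finitely many solutions $(u_n)_{n\geq0}$ in non-zero rational numbers for which
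\[
	1,\quad\sum_{n=0}^\infty\frac1{u_n},\quad\sum_{n=0}^\infty\frac1{u_n^2},\quad\dots,\quad\sum_{n=0}^\infty\frac1{u_n^s}
\]
converge and are linearly dependent over $\QQ$.
\end{cor}
\begin{proof}
Put $K:=\QQ(\theta)$ and $q:=\theta'/\theta$. Apart from geometric sequences, the solutions are $u_n=a\theta^n(1+\alpha q^n)$ with $a,\alpha\in K^\times$. The class of $\alpha$ determines the solution up to a shift and a factor. We have $\sum_nu_n^{-k}=a^{-k}f_k(\alpha)$, where
\[
	f_k(x):=\sum_{n=0}^\infty\frac{\theta^{-kn}}{(1+q^nx)^k},\qquad f_k(qx)=\theta^k\Bigl(f_k(x)-\frac1{(1+x)^k}\Bigr).
\]
The orders of the poles again show that $1,f_1,\dots,f_s$ are linearly independent over $\CC(x)$, so Theorem~\ref{thm_linear} applies.
\end{proof}

\begin{rem}
Let us return to $q=\frac12$, $f(x)=(3x;q)_\infty$ and $g(x)=(3x^2;q)_\infty$. The map $\sigma$ multiplies each monomial in $f$ and $g$ by a rational function. Suppose that these monomials were linearly dependent over $\CC(x)$. Comparing a shortest relation with its image under $\sigma$, we would find that $f^ig^j$ is rational for some $(i,j)\in\ZZ^2\setminus\{0\}$. This is impossible, since the zero sets of $f$ and $g$ are infinite and disjoint. So the relation $f(1)=g(1)$ does not lift, and the exceptions in Theorem~\ref{thm_lift} cannot be confined to the singular classes.

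For the base $q^N$, the same pair satisfies a system with $m=2$, $\delta=5N$ and $\Lambda=1$, and the points $1,q,\dots,q^{N-1}$ represent $N$ deficient classes. Thus the bound of Theorem~\ref{thm_linear} has the correct order in $\delta$. We make no such claim for its dependence on $m$ and $\Lambda$.
\end{rem}

\end{document}
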